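\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Inverse backscattering for the acoustic equation\\ in even dimensions $n\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of determining the sound speed and the damping coefficient of a medium in $\R^n$ from its backscattering amplitude. Earlier uniqueness results require the speed to be close to a constant or the perturbation to have a special form. For even $n \geq 4$ we prove global uniqueness for every medium with nonzero damping, and for every nonconstant speed which stays on one side of the background speed. Of the remaining media, we leave out only those for which one of a sequence of explicit determinants vanishes. The perturbations need only be bounded, measurable and compactly supported. No further condition is placed on the competing medium, and an arbitrarily small aperture and band of frequencies suffice.
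\end{abstract}

\section{Introduction}

Throughout, $n \geq 4$ is an even integer, $\nu=(n-2)/2$, and $S$ is the unit sphere in $\R^n$. A set $\Omega \subset S$ is \emph{Zariski dense} if every polynomial vanishing on $\Omega$ vanishes on $S$; any nonempty open subset of $S$ is an example. We write $\Hc_l$ for the space of complex harmonic polynomials which are homogeneous of degree $l$, and $\Hc_{<l}$ for the sum of the $\Hc_d$ with $d<l$. Fix a real orthonormal basis $Y_1, Y_2, \dots$ of $L^2(S)$ with $Y_i \in \Hc_{d_i}$. Functions which agree almost everywhere are identified.

A \emph{medium} is a pair $(m,\sigma)$ of bounded, measurable, compactly supported functions on $\R^n$, with $m$ complex valued and $\sigma \geq 0$. It corresponds to the wave equation
\[
(1+m)\, U_{tt} + \sigma\, U_t - \Delta U = 0,
\]
so $\sigma$ is the damping coefficient and, when $m$ is real with $m>-1$, the sound speed is $(1+m)^{-1/2}$. Put
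\[
V_s := s \sigma - s^2 m, \qquad s \in \C .
\]
For $k>0$, a time harmonic wave $e^{-ikt}u(x)$ satisfies $(\Delta + k^2 + V_{ik})u=0$. The total field generated by a plane wave with direction $\omega \in S$ solves the Lippmann--Schwinger equation
\begin{equation}
u - \Phi_k * (V_{ik}\, u) = e^{ik \omega \cdot x},
\qquad
\Phi_k(x) := \frac{i}{4} \left( \frac{k}{2\pi |x|} \right)^{\nu} H^{(1)}_\nu(k|x|);
\label{eq:LS}
\end{equation}
see [CK13] for background. This equation is uniquely solvable for all $k>0$ outside a discrete set (see Section \ref{sec:log}). The far field pattern of $u$ in the direction $-\omega$ is a nonzero multiple, depending only on $k$ and $n$, of the \emph{backscattering amplitude}
\[
\beta(k,\omega) := \int_{\R^n} V_{ik}(x)\, u(x)\, e^{ik \omega \cdot x} \, dx .
\]
The inverse backscattering problem asks whether $\beta$ determines the medium. The data and the unknowns both depend on $n$ variables.

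For a bounded, compactly supported function $a$, define the Gram determinants
\[
D_0(a):=1, \qquad D_l(a) := \det \left( \int_{\R^n} a \, Y_i \, Y_j \, dx \right)_{d_i,\, d_j < l}, \quad l \geq 1 .
\]
We call $a$ \emph{nondegenerate} if $D_l(a) \neq 0$ for every $l$.

\begin{thm}\label{thm:main}
Let $n \geq 4$ be even, $I \subset (0,\infty)$ a nonempty open interval, and $\Omega$ a Zariski dense subset of $S$. Suppose the backscattering amplitudes of two media $(m,\sigma)$ and $(\tilde m, \tilde \sigma)$ agree at all points of $I \times \Omega$ where both are defined. Then $m = \tilde m$ and $\sigma = \tilde \sigma$ in each of the following cases.
\begin{enumerate}[(a)]
\item (Damped Media) $\sigma$ is not the zero function.
\item (Contrast of One Sign) $m$ is real and not the zero function, and either $m \geq 0$ or $m \leq 0$.
\item (Nondegenerate Contrast) $m$ is nondegenerate.
\end{enumerate}
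\end{thm}

The conditions (a)--(c) concern only the first medium, and in (a) there is no restriction on $m$. We assume neither smallness nor regularity, so the medium may have interfaces, caustics and trapped rays.

Case (c) includes every $m$ whose imaginary part is nonnegative and not the zero function, by the argument we give for (b). It also includes most real contrasts which change sign. Indeed, if $m_0, \chi$ are bounded and compactly supported with $\chi \geq 0$, $\chi \neq 0$, then $D_l(m_0 + t\chi)$ is a polynomial in $t$ with leading coefficient $D_l(\chi)>0$. So $m_0+t\chi$ is nondegenerate for all but countably many $t$.

The theorem does not settle the problem for undamped media with a vanishing $D_l(m)$, for odd $n$, or for $n=2$. The proof needs the logarithm in the low frequency expansion of $\Phi_k$, which is absent for odd $n$. It also needs Proposition \ref{prop:span} below, whose analogue for $n=2$ is false.

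Most work on inverse backscattering concerns a potential, that is, a perturbation which does not depend on $k$. Local and generic uniqueness results for potentials are in [ER92] and [St92], and [Wa02] treats even dimensions. Global uniqueness is known for two potentials of which one dominates the other [St90], or whose difference has controlled angular derivatives [RU14]; the last article surveys the subject. Less is known for a variable speed. Stefanov and Uhlmann [SU97] proved uniqueness for $n=3$ and sufficiently smooth speeds close to a constant, and Wang [Wa98] proved the corresponding result in even dimensions. H\"older stability near a constant speed is in [SU09]. Recently Guo and Liu [GL26], who record the general question as open, used the leading terms of the low frequency expansion to prove uniqueness for perturbations described by a polynomial of degree one.

Low frequency expansions have long been used to linearize the determination of a speed (see [LRS86]). For backscattering this does not work directly, because the higher moments of $m$ appear at the same order in $k$ as unknown multiple scattering terms. We separate the two by using the logarithm. The logarithmic structure of the resolvent in even dimensions is classical (see [Je80]), and Christiansen [Ch19] has exploited it in inverse resonance problems. Here it provides a second, independent variable in the data. Letting this variable grow at a suitable rate as the frequency tends to zero, we isolate the moments one degree at a time.

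We now introduce this variable. Since $\nu$ is an integer, the series for the Bessel function of the second kind (Chapter 4 of [AAR99]) gives
\[
z^\nu H^{(1)}_\nu(z) = F(z^2) + \frac{2i}{\pi} \, z^\nu J_\nu(z) \log z
\]
with $F$ entire. Let $\phi(s,x) := \int_S e^{s \theta \cdot x} \, d\theta$, so that $\phi(ik,x) = (2\pi)^{n/2} (k|x|)^{-\nu} J_\nu(k|x|)$. Then
\begin{equation}
\Phi_k(x) = g(ik,x) - \mu(k) \, \phi(ik,x), \qquad \mu(k) := (2\pi)^{-n} k^{n-2} \log k,
\label{eq:split}
\end{equation}
where
\[
g(s,x) := \frac{i}{4} (2\pi)^{-\nu} |x|^{2-n} F(-s^2|x|^2) - (2\pi)^{-n} (-s^2)^\nu \, \phi(s,x) \log |x| .
\]
Fix a ball $B$ containing the supports of the media under discussion. Let $\|\cdot\|$ be the norm of $L^2(B)$ and let $\la v,w \ra := \int_B vw \, dx$, with no complex conjugation. The functions $g$ and $\phi$ are entire in $s$, even in $x$, and $O(|x|^{2-n})$ for $(s,x)$ in bounded sets. So the operators $\G(s)$ and $\J(s)$ with kernels $g(s,x-y)$ and $\phi(s,x-y)$ are compact on $L^2(B)$, entire in $s$, and symmetric for $\la \cdot,\cdot \ra$. For $(s,\mu) \in \C^2$ define
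\[
\A(s,\mu) v := v - \big( \G(s) - \mu \J(s) \big) (V_s v), \qquad v \in L^2(B).
\]
Write $e_\omega(x) := e^{s \omega \cdot x}$ and, whenever $\A(s,\mu)$ is invertible, put
\[
u_\omega := \A(s,\mu)^{-1} e_\omega, \qquad b(s,\mu,\omega) := \la V_s u_\omega, e_\omega \ra .
\]
By (\ref{eq:LS}) and (\ref{eq:split}),
\begin{equation}
\beta(k,\omega) = b(ik, \mu(k), \omega).
\label{eq:betab}
\end{equation}
A tilde will mark the objects associated with the second medium. Although $\beta$ gives $b$ only along a curve in $\C^2$, it determines $b$ off this curve.

\begin{prop}\label{prop:log}
Suppose the backscattering amplitudes of two media agree on $I \times \Omega$ as in Theorem \ref{thm:main}. Then there is an $s_0>0$ such that
$b(s,\mu,\omega) = \tilde b(s,\mu,\omega)$
for all $|s|<s_0$, all $\omega \in S$, and all $\mu \in \C$ for which $\A(s,\mu)$ and $\tilde\A(s,\mu)$ are invertible.
\end{prop}

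For large $\mu$, the solutions $u_\omega$ are described by the zonal harmonics
\begin{equation}
Z_l(x,\omega) := \gamma_l \sum_{d_i = l} Y_i(\omega) Y_i(x)
= \frac{|x|^l}{2^l (\nu)_l} \, C_l^\nu \Big( \frac{\omega \cdot x}{|x|} \Big),
\qquad \gamma_l := \frac{2 \pi^{n/2}}{2^l \, \Gamma(l+n/2)} .
\label{eq:Z}
\end{equation}
Here $C_l^\nu$ is the Gegenbauer polynomial, $(\nu)_l = \Gamma(\nu+l)/\Gamma(\nu)$, and the second equality is the addition theorem (Chapter 9 of [AAR99]). To treat damped and undamped media together, we write $V_s = s^\tau a_s$, where
\begin{equation}
\tau = 1, \quad a_s = \sigma - sm \quad \text{if } \sigma \neq 0;
\qquad
\tau = 2, \quad a_s = -m \quad \text{if } \sigma = 0 .
\label{eq:tau}
\end{equation}

\begin{prop}\label{prop:asym}
Let $l \geq 0$, suppose $D_l(a_0) \neq 0$, and put $\mu_s := s^{1/2 - 2l - \tau}$. Then $\A(s,\mu_s)$ is invertible for all small $s>0$. For fixed $\omega \in S$, the functions $u^\pm := \frac12 \big( u_\omega \pm (-1)^l u_{-\omega} \big)$, taken at $(s,\mu_s)$, satisfy
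\begin{align}
u^+ &= s^{l} \left( Z_l(\cdot,\omega) + p^+ + \sqrt{s} \, q^+ + O(s) \right),
\label{eq:uplus} \\
u^- &= s^{l+1/2} \left( \sqrt{s} \, Z_{l+1}(\cdot,\omega) + p^- + \sqrt{s} \, q^- + O(s) \right)
\label{eq:uminus}
\end{align}
in $L^2(B)$ as $s \to 0^+$. Here $p^\pm \in \Hc_{<l}$ and $q^\pm \in \Hc_l$ depend on $s$ but remain bounded.
\end{prop}

As in Calder\'on's argument [Ca80], we finish by using the completeness of products of harmonic functions. Only a very special family of products is available to us, and a formula of Dougall shows that it is large enough.

\begin{prop}\label{prop:span}
Let $N \geq 0$ and $l = \lfloor N/2 \rfloor$. The products $Z_l(\cdot,\omega) \, Z_{N-l}(\cdot,\omega)$, $\omega \in S$, span the space of homogeneous polynomials of degree $N$ on $\R^n$.
\end{prop}

We deduce Theorem \ref{thm:main} from the three propositions in Section \ref{sec:main}. Propositions \ref{prop:log}, \ref{prop:asym} and \ref{prop:span} are proved in Sections \ref{sec:log}, \ref{sec:asym} and \ref{sec:span} respectively.

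\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Since $\A(s,0)$ differs from the identity by $O(s)$, we have $b(s,0,\omega) = s \int \sigma \, dx + O(s^2)$. So Proposition \ref{prop:log} gives $\int \sigma \, dx = \int \tilde\sigma \, dx$. As $\sigma$ and $\tilde\sigma$ are nonnegative, they are both zero or both nonzero. Hence the two media have the same $\tau$ in (\ref{eq:tau}).

Next we note that $a_0$ is nondegenerate in all three cases. If $a \geq 0$ is bounded, compactly supported and not zero, then $\int a |p|^2 \, dx > 0$ for every nonzero polynomial $p$, because the zero set of $p$ has measure zero. So the Gram matrices of $a$ are positive definite, and $a$ and $-a$ are nondegenerate. If $\sigma \neq 0$ this applies to $a_0 = \sigma$. If $\sigma = 0$ then $a_0 = -m$, which is nondegenerate by the same observation in case (b) and by assumption in case (c).

Let $\delta := b - \tilde b$ and $W := \G(s) - \mu \J(s)$. When $\A(s,\mu)$ and $\tilde\A(s,\mu)$ are invertible we have
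\[
e_\omega = u_\omega - W (V_s u_\omega) = \tilde u_\omega - W (\tilde V_s \tilde u_\omega),
\]
and the symmetry of $W$ gives
\begin{align}
\delta(s,\mu,\omega)
&= \la V_s u_\omega, \, \tilde u_\omega - W (\tilde V_s \tilde u_\omega) \ra
- \la \tilde V_s \tilde u_\omega, \, u_\omega - W (V_s u_\omega) \ra
\nonumber \\
&= \int_B (V_s - \tilde V_s) \, u_\omega \, \tilde u_\omega \, dx .
\label{eq:identity}
\end{align}

Suppose now that the media are different. Define
\[
f := \sigma - \tilde\sigma, \quad \rho := 1 \quad \text{if } \sigma \neq \tilde\sigma;
\qquad
f := \tilde m - m, \quad \rho := 2 \quad \text{if } \sigma = \tilde\sigma .
\]
Then $f \neq 0$ and $V_s - \tilde V_s = s^\rho f_s$, with $f_s = f + O(s)$ in $L^\infty(B)$. Polynomials are dense in $L^2(B)$, so some moment of $f$ is nonzero. Let $N$ be the least degree of such a moment and put $l := \lfloor N/2 \rfloor$. Thus
\begin{equation}
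\int_B f \, p \, dx = 0 \qquad \text{for every polynomial $p$ of degree less than $N$.}
\label{eq:moments}
\end{equation}

The function $a_0 - \tilde a_0$ is either $f$ or $0$, and a product of two elements of $\Hc_{<l}$ has degree at most $2l-2 < N$. Therefore $D_l(\tilde a_0) = D_l(a_0) \neq 0$. So Proposition \ref{prop:asym} applies to both media, with the same $\mu_s$. Since $u_\omega = u^+ + u^-$ and $u_{-\omega} = (-1)^l (u^+ - u^-)$, the identity (\ref{eq:identity}) gives
\begin{align}
\delta(s,\mu_s,\omega) + \delta(s,\mu_s,-\omega) &= 2 s^\rho \int_B f_s \, ( u^+ \tilde u^+ + u^- \tilde u^- ) \, dx,
\label{eq:even} \\
\delta(s,\mu_s,\omega) - \delta(s,\mu_s,-\omega) &= 2 s^\rho \int_B f_s \, ( u^+ \tilde u^- + u^- \tilde u^+ ) \, dx .
\label{eq:odd}
\end{align}
We abbreviate $Z_j(\cdot,\omega)$ to $Z_j$.

First let $N = 2l$. By (\ref{eq:uminus}), the integral of $f_s u^- \tilde u^-$ is $O(s^{2l+1})$. By (\ref{eq:uplus}),
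\begin{align*}
s^{-2l} \int_B f_s \, u^+ \tilde u^+ \, dx
&= \int_B f \, (Z_l + p^+)(Z_l + \tilde p^+) \, dx + O(\sqrt{s})
\\
&= \int_B f \, Z_l^2 \, dx + O(\sqrt{s}).
\end{align*}
The last step uses (\ref{eq:moments}), since each product containing $p^+$ or $\tilde p^+$ has degree less than $2l$.

Next let $N = 2l+1$. By (\ref{eq:uplus}) and (\ref{eq:uminus}),
\begin{align*}
s^{-2l-1/2} & \int_B f_s \, u^+ \tilde u^- \, dx
\\
&= \int_B f \, \big( Z_l + p^+ + \sqrt{s}\, q^+ \big) \big( \sqrt{s} \, Z_{l+1} + \tilde p^- + \sqrt{s} \, \tilde q^- \big) \, dx + O(s)
\\
&= \sqrt{s} \int_B f \, Z_l Z_{l+1} \, dx + O(s).
\end{align*}
Here we used (\ref{eq:moments}) again: apart from $\sqrt{s}\, Z_l Z_{l+1}$ and $s \, q^+ Z_{l+1}$, every product has degree at most $2l$. The same formula holds with $u^- \tilde u^+$ in place of $u^+ \tilde u^-$.

Using (\ref{eq:even}) for even $N$ and (\ref{eq:odd}) for odd $N$, we obtain, for every $\omega \in S$,
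\begin{equation}
\lim_{s \to 0^+} \frac{ \delta(s,\mu_s,\omega) + (-1)^N \delta(s,\mu_s,-\omega) }{ s^{N+\rho} }
= 2^{N-2l+1} \int_B f \, Z_l \, Z_{N-l} \, dx .
\label{eq:limit}
\end{equation}
The left side of (\ref{eq:limit}) is zero by Proposition \ref{prop:log}. Hence, by Proposition \ref{prop:span}, all moments of $f$ of degree $N$ vanish. This contradicts the choice of $N$, so the two media are equal.

\hfill{\bf QED}

\section{Proof of Proposition \ref{prop:log}}\label{sec:log}

We use the analytic Fredholm theorem (Theorem VI.14 in [RS80]): if $K(z)$ is a holomorphic family of compact operators on a connected open subset of $\C$, and $1+K(z)$ is invertible at one point, then it has a holomorphic inverse outside a set with no limit point in the domain.

The operator $\A(s,\mu)$ is entire in $(s,\mu)$, differs from the identity by a compact operator, and equals the identity at $s=0$. Choose $s_0>0$ so that $\A(s,\mu)$ and $\tilde\A(s,\mu)$ are invertible for $|s|, |\mu| < s_0$. On this polydisc $\delta = b - \tilde b$ has an absolutely convergent expansion
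\[
\delta(s,\mu,\omega) = \sum_{p,q \geq 0} \delta_{pq}(\omega) \, s^p \mu^q .
\]
The direction $\omega$ enters $b$ and $\tilde b$ only through $e_\omega = \sum_j s^j (\omega \cdot x)^j / j!$, so each $\delta_{pq}$ is a polynomial in $\omega$.

The family $\A(ik,\mu(k))$ is holomorphic for $\operatorname{Re} k > 0$, and it is invertible for small $k>0$ because $\mu(k) \to 0$. So it is invertible outside a discrete subset of the half plane, as stated after (\ref{eq:LS}). The same holds for the second medium. Fix $\omega \in \Omega$. The hypothesis, (\ref{eq:betab}) and the identity theorem give
\begin{equation}
\delta(ik,\mu(k),\omega) = 0 \qquad \text{for all small } k>0 .
\label{eq:curve}
\end{equation}

Suppose some $\delta_{pq}(\omega)$ is nonzero, and let $w$ be the least value of $p + (n-2)q$ among the nonzero coefficients. Put $r := k |\log k|$. For small $k$ we have $k \leq r$ and $|\mu(k)| \leq r^{n-2}$. So the terms with $p+(n-2)q > w$ contribute $O(r^{w+1}) = o(k^w)$ to (\ref{eq:curve}). Dividing by $k^w$, we find that
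\[
\sum_{p+(n-2)q = w} \delta_{pq}(\omega) \, i^p \, (2\pi)^{-nq} \, (\log k)^q \longrightarrow 0 \qquad \text{as } k \to 0^+ .
\]
This is impossible, because each $q$ occurs at most once in the sum, which is therefore a nonzero polynomial in $\log k$. Hence every $\delta_{pq}$ vanishes on $\Omega$, and so on $S$. Thus $\delta = 0$ for $|s|, |\mu| < s_0$ and all $\omega \in S$.

Finally, fix $s$ with $|s|<s_0$, and fix $\omega \in S$. By the analytic Fredholm theorem in the variable $\mu$, both $\A(s,\mu)$ and $\tilde\A(s,\mu)$ are invertible outside a closed discrete subset of $\C$. The complement of this subset is connected. The function $\delta(s,\cdot,\omega)$ is holomorphic there and vanishes near $\mu = 0$, so it vanishes identically.

\hfill{\bf QED}

\section{Proof of Proposition \ref{prop:asym}}\label{sec:asym}

In this section $s>0$ is small, and $C$ denotes constants independent of $s$. We split off a large operator of finite rank from $\A(s,\mu_s)$, solve the corresponding equation exactly, and treat the rest as a perturbation. For $l=0$ the sums over $d_i<l$ are empty.

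\subsection{Splitting the operator}

Define $\psi_i(x) := s^{-d_i} \int_S e^{s\theta \cdot x} \, Y_i(\theta) \, d\theta$. The Funk--Hecke formula (Chapter 9 of [AAR99]) gives
\begin{equation}
\psi_i(x) = Y_i(x) \sum_{j=0}^\infty \frac{ 2\pi^{n/2} \, (s|x|)^{2j} }{ 2^{d_i+2j} \, j! \; \Gamma(j+d_i+n/2) }
= \gamma_{d_i} Y_i(x) + O(s^2),
\label{eq:psi}
\end{equation}
uniformly on $B$. For each fixed $L$ we have, uniformly for $x \in B$ and $\theta \in S$,
\begin{equation}
e^{s\theta \cdot x} = \sum_{d_i \leq L} s^{d_i} \psi_i(x) Y_i(\theta) + O(s^{L+1}).
\label{eq:plane}
\end{equation}
Indeed, the sum is the orthogonal projection of $e^{s \theta \cdot x}$, as a function of $\theta$, onto the spherical harmonics of degree at most $L$. This projection is bounded on $C(S)$, and it fixes the Taylor polynomial $\sum_{j \leq L} (s \theta \cdot x)^j / j!$.

The kernel of $\J(s)$ is $\int_S e^{s\theta \cdot x} e^{-s\theta \cdot y} \, d\theta$. Apply (\ref{eq:plane}) with $L=l$ to both factors. The remainders are orthogonal to the $Y_i$ with $d_i \leq l$, so
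\begin{equation}
\phi(s,x-y) = \sum_{d_i \leq l} (-1)^{d_i} s^{2d_i} \, \psi_i(x) \psi_i(y) + O(s^{2l+2}), \qquad x,y \in B .
\label{eq:kernel}
\end{equation}
By the choice of $\mu_s$,
\[
\A(s,\mu_s) v = v - s^\tau \G(s)(a_s v) + s^{1/2-2l} \J(s)(a_s v).
\]
Hence $\A(s,\mu_s) = 1 + T + R$, where
\begin{gather}
T v := \sum_{d_i < l} \epsilon_i^{-1} \la a_s v, \psi_i \ra \, \psi_i,
\qquad \epsilon_i := (-1)^{d_i} s^{2(l-d_i)-1/2},
\nonumber \\
R v = (-1)^l \sqrt{s} \, \gamma_l^2 \sum_{d_i = l} \la a_s v, Y_i \ra \, Y_i + O(s \|v\|).
\label{eq:R}
\end{gather}
In (\ref{eq:R}) we used (\ref{eq:psi}), (\ref{eq:kernel}) and $\tau \geq 1$. In particular $\|R\| \leq C \sqrt{s}$.

\subsection{Solving the equation}

Let $E$ be the diagonal matrix with entries $\epsilon_i$, and let $M$ be the matrix with entries $\la a_s \psi_j, \psi_i \ra$, where $d_i, d_j < l$. As $s \to 0^+$ we have $E \to 0$ and $M_{ij} \to \gamma_{d_i} \gamma_{d_j} \int a_0 Y_i Y_j \, dx$. Since $D_l(a_0) \neq 0$, the matrix $E+M$ has a uniformly bounded inverse.

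Setting $c_i = \epsilon_i^{-1} \la a_s v, \psi_i \ra$, we see that the equation $v + Tv = w$ is equivalent to
\begin{equation}
v = w - \sum_{d_i < l} c_i \psi_i,
\qquad
(E+M) c = \big( \la a_s w, \psi_i \ra \big)_{d_i<l} .
\label{eq:P}
\end{equation}
So $P := (1+T)^{-1}$ exists, the coefficients in (\ref{eq:P}) satisfy $|c| \leq C\|w\|$, and $\|P\| \leq C$. By (\ref{eq:psi}), for every $w \in L^2(B)$,
\begin{equation}
P w = w + p + O(s^2 \|w\|), \qquad p \in \Hc_{<l}, \quad \|p\| \leq C \|w\| .
\label{eq:Pgen}
\end{equation}

The operator $P$ is small on the span of the $\psi_i$ with $d_i<l$. If $w = \sum_{d_i<l} w_i \psi_i$ and $\mathbf{w} = (w_i)$, then (\ref{eq:P}) reads $(E+M)c = M \mathbf{w}$. So $Pw$ is the combination of these $\psi_i$ with coefficient vector
\[
\mathbf{w} - c = (E+M)^{-1} E \, \mathbf{w} .
\]
If $w_i = O(s^{d_i})$, then $\epsilon_i w_i = O(s^{2l-d_i-1/2}) = O(s^{l+1/2})$, because $d_i \leq l-1$. In that case
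\begin{equation}
P w = s^{l+1/2} \big( p + O(s^2) \big), \qquad p \in \Hc_{<l}, \quad \|p\| \leq C .
\label{eq:Plow}
\end{equation}

Since $\|PR\| \leq C\sqrt{s}$, the operator $\A(s,\mu_s) = (1+T)(1+PR)$ is invertible for small $s$. Let $e^\pm := \frac12 \big( e_\omega \pm (-1)^l e_{-\omega} \big)$. Then $\A(s,\mu_s) u^\pm = e^\pm$, so
\begin{equation}
u^\pm = P e^\pm - P R u^\pm, \qquad \|u^\pm\| \leq 2 \, \|P e^\pm\| .
\label{eq:fixed}
\end{equation}

Now use (\ref{eq:plane}) with $L = l+1$, together with (\ref{eq:psi}), (\ref{eq:Z}) and $Y_i(-\omega) = (-1)^{d_i} Y_i(\omega)$. This gives
\[
e^+ = w^+ + s^l Z_l + O(s^{l+2}), \qquad e^- = w^- + s^{l+1} Z_{l+1} + O(s^{l+2}).
\]
Here $w^+$ is the sum of the terms $s^{d_i} Y_i(\omega) \psi_i$ with $d_i<l$ and $l - d_i$ even, and $w^-$ is the corresponding sum with $l-d_i$ odd. Applying (\ref{eq:Plow}) to $w^\pm$ and (\ref{eq:Pgen}) to the other terms, we get
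\begin{equation}
P e^+ = s^l \big( Z_l + p_1^+ + O(s) \big),
\qquad
P e^- = s^{l+1/2} \big( \sqrt{s} \, Z_{l+1} + p_1^- + O(s) \big),
\label{eq:Pe}
\end{equation}
with $p_1^\pm \in \Hc_{<l}$ bounded. So (\ref{eq:fixed}) gives $\|u^+\| \leq C s^l$ and $\|u^-\| \leq C s^{l+1/2}$. Then (\ref{eq:R}) and (\ref{eq:Pgen}) give
\begin{equation}
\begin{split}
P R u^+ &= s^l \big( p_2^+ + \sqrt{s} \, q_2^+ + O(s) \big),
\\
P R u^- &= s^{l+1/2} \big( p_2^- + \sqrt{s} \, q_2^- + O(s) \big),
\end{split}
\label{eq:PRu}
\end{equation}
with $p_2^\pm \in \Hc_{<l}$ and $q_2^\pm \in \Hc_l$ bounded. Substituting (\ref{eq:Pe}) and (\ref{eq:PRu}) in (\ref{eq:fixed}) proves (\ref{eq:uplus}) and (\ref{eq:uminus}).

\hfill{\bf QED}

\section{Proof of Proposition \ref{prop:span}}\label{sec:span}

Put $l' := N - l \geq l$. Dougall's linearization formula (Theorem 6.8.2 in [AAR99]) states that
\[
C_l^\nu \, C_{l'}^\nu = \sum_{j=0}^{l}
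\frac{ (N+\nu-2j) \, (N-2j)! }{ (N+\nu-j) \, j! \, (l-j)! \, (l'-j)! } \;
\frac{ (\nu)_j \, (\nu)_{l-j} \, (\nu)_{l'-j} \, (2\nu)_{N-j} }{ (\nu)_{N-j} \, (2\nu)_{N-2j} } \;
C_{N-2j}^\nu .
\]
Every coefficient is positive because $\nu > 0$. So by (\ref{eq:Z}) there are constants $c_j>0$ such that
\[
Z_l(x,\omega) \, Z_{l'}(x,\omega) = \sum_{j=0}^l c_j \, |x|^{2j} \, Z_{N-2j}(x,\omega).
\]
For $0 \leq j \leq l$ and $Y \in \Hc_{N-2j}$, the orthogonality of spherical harmonics then gives
\[
\int_S Z_l(x,\omega) \, Z_{l'}(x,\omega) \, Y(\omega) \, d\omega = c_j \, \gamma_{N-2j} \, |x|^{2j} \, Y(x).
\]
The span of the products $Z_l(\cdot,\omega) Z_{l'}(\cdot,\omega)$ is finite dimensional, so it contains this integral. Hence it contains $|x|^{2j} \Hc_{N-2j}$ for $j = 0, \dots, \lfloor N/2 \rfloor$. The sum of these spaces is the space of all homogeneous polynomials of degree $N$.

\hfill{\bf QED}

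\end{document}
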